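\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{coro}{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}
\setlength{\baselineskip}{1.5em}
\begin{center}
{\bfseries Words in General Position and the Counting Bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bfseries Abstract}\\
Kerz showed that the complex of words in general position to a sequence of length $l$ is exact in degrees
$m\le(|G|-l-1)/2$. For vectors in $\Fq^n$ we extend this to $m\le(1-\eps)|G|-l$ once $n\ge C(\eps)\log\log 3q$.
For fixed $n$ and large $q$ we remove the factor $1/2$ with $|G|$ replaced by its density version.
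For arbitrary matroids we find the optimal range of rational acyclicity in terms of the largest subset in general
position. In rank three this range is valid over $\mathbb{Z}$.\\

\textbf{1. Words and simplices}\\

Our subject is the complex $F_G(X;a)$ introduced by Kerz [9]. Here $X$ is a set and $a$ is a sequence in $X$, whose
length is always called $l$. The \emph{general position relation} $G(x;y)$ is a relation between finite sequences in $X$
which holds for empty $x$ and obeys three axioms.
\begin{enumerate}
\item It is invariant under permutations of $x$ and of $y$.
\item $G(x,y;z)$ implies $G(x;y,z)$, and $G(x;y,z)$ implies $G(x;z)$.
\item $G(x;y,z)$ and $G(y;z)$ together imply $G(x,y;z)$.
\end{enumerate}
In degree $m\ge0$ the complex has as a $\mathbb{Z}$-basis the words $w$ of length $m$ with $G(w;a)$. The differential
$\partial$ is the alternating sum of the deletions of one letter. We call $y\in X$ \emph{free} for a sequence $b$ if
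$G(y;b)$. The invariant $|G|$ is the least length of a sequence for which no element is free.

\begin{theo}{(Kerz [9, Theorem 3])}
$H_m(F_G(X;a))=0$ for $m\le(|G|-l-1)/2$.
\end{theo}

The same factor $1/2$ occurs in the domination bounds for simplicial complexes [1], [10], [13], in their geometric
counterpart [7] and in Mirzaii's version for local rings [15]. As Kerz points out, it cannot be dropped for
arbitrary $G$. Our aim is to remove it when general position is defined by linear dependence. Matroids are treated in
Section 2, and the main theorem, on vectors over finite fields, is Theorem 4 in Section 3.

We begin with three lemmas which are available for every $G$.
Let $K(b)$ be the simplicial complex of finite subsets $\sigma\subset X$ with $G(\sigma;b)$.
Simplicial chains are regarded as elements of the exterior algebra on $X$. Thus a face with $m$ elements has degree $m$,
and $H_m(K)$ stands for the reduced homology in dimension $m-1$. The \emph{terms} of a chain are the faces with nonzero coefficient.

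For injective words the first lemma is a homological form of the decomposition of Chach\'olski, Levi and Meshulam [5].

\begin{lemma}
There are free abelian groups $Z_\alpha$, indexed by the finite multisets $\alpha$ with $G(\alpha;a)$, such that
$Z_\emptyset=\mathbb{Z}$ and
\[
H_m(F_G(X;a))\cong\bigoplus_\alpha H_{m-|\alpha|}(K(\alpha,a))\otimes Z_\alpha\: .
\]
\end{lemma}
Proof. On the free ring $\mathbb{Z}\langle X\rangle$ let $\partial_x$ be the part of $\partial$ which deletes the letter $x$.
The $\partial_x$ are anticommuting graded derivations of square zero. Their common kernel $Z$ is the direct sum of its parts
$Z_\alpha$, where $\alpha$ is the multiset of letters used. Order $X$. For a finite set $\sigma\subset X$ let $e_\sigma$ be the
increasing word on $\sigma$ and $\partial_\sigma$ the product of the $\partial_x$, $x\in\sigma$. If $z\in Z$, then
$\partial_\tau(e_\sigma z)$ equals $\pm e_{\sigma\setminus\tau}z$ for $\tau\subset\sigma$ and is zero otherwise.

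We claim that $\mathbb{Z}\langle X\rangle=\bigoplus_\sigma e_\sigma Z$. To see that the sum is direct, apply $\partial_\tau$ to a
relation, with $\tau$ a largest set occurring in it. Given $c\ne0$, choose a largest $\sigma$ with $z=\partial_\sigma c\ne0$.
Then $z\in Z$. Subtracting $\pm e_\sigma z$ from $c$ kills $\partial_\sigma c$ and changes no other $\partial_\tau c$ with
$|\tau|\ge|\sigma|$. Finitely many such steps lead to $0$, which proves the claim.

The decomposition respects multisets of letters, and $\partial(e_\sigma z)=(\partial e_\sigma)z$. By the axioms,
$G(\sigma,\alpha;a)$ holds if and only if both $G(\alpha;a)$ and $G(\sigma;\alpha,a)$ hold. \hfill$\Box$\\

The hypotheses of all our theorems persist when $m$ and $a$ are replaced by $m-|\alpha|$ and $(\alpha,a)$.
\emph{It will therefore suffice to prove them for $K(a)$.}

A \emph{weight} is a finitely supported function $\mu:X\to\mathbb{R}_{\ge0}$, viewed as a measure.
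The next lemma uses the averaging over cones familiar from coboundary expansion (cf.\ [14]).
Over $\mathbb{R}$ a closely related estimate is due to Lew [12].

\begin{lemma}
Let $K$ be a simplicial complex whose faces are subsets of $X$. For a face $\sigma$ with $m$ elements and $y\in X$, put
$\kappa(\sigma,y)=0$ if $\sigma\cup\{y\}\in K$. Otherwise let $\kappa(\sigma,y)$ be the number of $m$-element faces contained in
$\sigma\cup\{y\}$. If some weight satisfies $\sum_y\mu(y)\kappa(\sigma,y)<\mu(X)$ for all such $\sigma$, then $H_m(K)=0$.
\end{lemma}
Proof. Let $c$ represent a nonzero class with as few terms as possible. Given $y$, write $c=c'+c''$, where $c'$ consists of
the terms $\sigma$ with $\sigma\cup\{y\}\in K$. We have
\[
c=\partial(y\wedge c)=\partial(y\wedge c')+\partial(y\wedge c'')\: ,
\]
and $y\wedge c'$ is a chain of $K$. So $\partial(y\wedge c'')$ is a cycle of $K$ homologous to $c$. It has at most
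$\sum_\sigma\kappa(\sigma,y)$ terms, the sum being over the terms of $c$. Averaging over $y$ contradicts minimality. \hfill$\Box$\\

We shall also replace the random point by a random set. For $Y\subset X$ and a face $\tau$ disjoint from $Y$ put
$K^Y_\tau=\{\eta\subset Y\mid\eta\cup\tau\in K\}$. If $K=K(a)$, these are the faces of $K(\tau,a)$ contained in $Y$.
Fix $m$. A face $\sigma$ is \emph{good} for $Y$ if $H_j(K^Y_\tau)=0$ for all $\tau\subset\sigma\setminus Y$ and all
$j\le m-|\tau|$. Otherwise it is \emph{bad}. Subsets of good faces are good.

\begin{lemma}
(a) Let $\mathcal{T}$ be a family of faces disjoint from $Y$, closed under taking subsets, and let
$K_{\mathcal{T}}=\{\sigma\in K\mid\sigma\setminus Y\in\mathcal{T}\}$. If $H_{k-|\tau|}(K^Y_\tau)=0$ for all $\tau\in\mathcal{T}$,
then $H_k(K_{\mathcal{T}})=0$.\\
(b) Let $Y$ be a random set with at most $N$ elements. If every $m$-element face is bad with probability less than
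$1/\binom{N+m}{m}$, then $H_m(K)=0$.
\end{lemma}
Proof of (a). Filter by $|\sigma\setminus Y|$. The quotients are direct sums of the chain complexes of the $K^Y_\tau$, shifted by $|\tau|$.\\
Proof of (b). Again let $c$ represent a nonzero class with as few terms as possible, say $t$. For some value of $Y$ fewer than
$t/\binom{N+m}{m}$ of them are bad. Write $c=c_g+c_b$ for the splitting into good and bad terms. Let $\mathcal{T}$ be the family of good
faces disjoint from $Y$, and $\mathcal{S}$ the family of those members of $\mathcal{T}$ which are contained in a term of $c_b$.
By (a), $K_{\mathcal{S}}$ and $K_{\mathcal{T}}$ have no homology in degrees $\le m$.

The cycle $\partial c_b=-\partial c_g$ lies in $K_{\mathcal{S}}$, so it equals $\partial c'$ for a chain $c'$ of $K_{\mathcal{S}}$.
Now $c_g+c'$ is a cycle of $K_{\mathcal{T}}$, hence a boundary, and $c$ is homologous to $c_b-c'$. Each term of $c_b-c'$ is an
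$m$-subset of $\sigma\cup Y$ for a term $\sigma$ of $c_b$. There are fewer than $t$ such sets, a contradiction. \hfill$\Box$

\vspace{0.4cm}

\textbf{2. General position in matroids}

\vspace{0.3cm}

Let $X$ be a matroid of rank $d+1\ge2$, finite or not, and write $\langle B\rangle$ for the span of $B$.

\begin{defi}
$G(x;y)$ means that no entry of $x$ lies in the span of at most $d$ other entries of $(x,y)$.
\end{defi}

Axioms (i) and (ii) are clear, and (iii) follows from the exchange property. For a vector space of dimension $d+1$ this is the
relation $G^{vec}$ of [9]. We have
\begin{equation}
H_m(F_G(X;a))=0\qquad\text{for } m+l\le d\: .
\end{equation}
Indeed, up to degree $m+1$ the complex $K(a)$ then agrees with the independence complex of the contraction $X/a$. This matroid
has rank greater than $m$, and an independence complex has no homology below the rank [3].

For $m+l\ge d$, a weight $\mu$ and a word $w$ of length $m$, put
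\[
\Lambda(w)=\sum_B\mu(\langle B\rangle)\: ,
\]
where $B$ runs through the $\binom{m+l}{d}$ subsequences of $(w,a)$ of length $d$. The inequality $\Lambda(w)<\mu(X)$ is the
obvious counting argument for the existence of one element free for $(w,a)$. Rationally it already gives exactness.

\begin{theo}
Let $m+l\ge d$, and let $w$ run through the words of length $m$ with $G(w;a)$.\\
(a) If $\Lambda(w)<\mu(X)$ for all $w$, then $H_m(F_G(X;a))\otimes\mathbb{Q}=0$.\\
(b) If $(d+1)\Lambda(w)<\mu(X)$ for all $w$, then $H_m(F_G(X;a))=0$.
\end{theo}

Part (a) is proved with harmonic cycles, as in the work of Aharoni, Berger and Meshulam [2] and Lew [11].
The gain over [11] comes from estimating all the nonfaces caused by one flat at once.\\

Proof of (a). Let $K=K(a)$. A cycle involves finitely many letters, so we may restrict to a finite set $X$, and then perturb $\mu$ to be
strictly positive. Let the $e_\sigma$ be an orthonormal basis of the real exterior algebra on $X$. For a vector $v$ the
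contraction $\iota_v$ is adjoint to $v\wedge$, and
\begin{equation}
\|v\wedge f\|^2+\|\iota_vf\|^2=\|v\|^2\,\|f\|^2\: .
\end{equation}
For $P\subset X$ put $u_P=\sum_{x\in P}\sqrt{\mu(x)}\,e_x$, and let $u=u_X$. Rescaling $e_\sigma$ by
$\prod_{x\in\sigma}\mu(x)^{-1/2}$ turns $\partial$ into $\iota_u$. If $H_m(K)\otimes\mathbb{R}\ne0$, there is a nonzero cycle
$f=\sum f_\sigma e_\sigma$ orthogonal to all boundaries. Thus $\iota_uf=0$, and only nonfaces occur in $u\wedge f$.

A \emph{wall} is a pair $(A,P)$, where $A$ is a choice of $d-j$ entries of $a$ for some $j\ge0$, and $P=\langle A,B\rangle$ for a
face $B$ with $j$ elements. Any $j+1$ or fewer elements of a face are independent modulo $A$. So a face meets $P$ in at most $j$
elements, and if there are exactly $j$, they span $P$ together with $A$. In this case we call the face \emph{tight} for the wall.
The walls for which $\sigma$ is tight correspond to the subsequences of $(\sigma,a)$ of length $d$.

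Let $f_{A,P}$ be the part of $f$ on the tight faces. The part of $u\wedge f$ on the sets which meet $P$ in $j+1$ elements is
exactly $u_P\wedge f_{A,P}$. Every set occurring in $u\wedge f$ is of this kind for at least one wall. For it is a nonface
$\sigma\cup\{y\}$ with $\sigma\in K$. By axiom (iii), $y$ is not free for $(\sigma,a)$, so it lies in the span of $d$ entries of
$(\sigma,a)$. Using (2) twice we get
\begin{align*}
\mu(X)\|f\|^2=\|u\wedge f\|^2&\le\sum_{(A,P)}\|u_P\wedge f_{A,P}\|^2\\
&\le\sum_{(A,P)}\mu(P)\|f_{A,P}\|^2=\sum_\sigma\Lambda(\sigma)f_\sigma^2<\mu(X)\|f\|^2\: ,
\end{align*}
which is absurd.\\
Proof of (b). Let $\sigma\cup\{y\}$ be a nonface as above, say $y\in\langle A,B\rangle$ with $B\subset\sigma$ and $|A|+|B|=d$.
Then $B\cup\{y\}$ is a nonface, so that
\begin{equation}
\kappa(\sigma,y)\le|B|+1\le d+1\: .
\end{equation}
Hence $\sum_y\mu(y)\kappa(\sigma,y)\le(d+1)\Lambda(\sigma)$, and Lemma 2 applies. \hfill$\Box$\\

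Let $\varphi(X)$ be the supremum of the sizes of the faces of $K(\emptyset)$, that is, of the subsets in general position.

\begin{theo}
Let $m+l\ge d$.\\
(a) If $\varphi(X)>d\binom{m+l}{d}$, then $H_m(F_G(X;a))\otimes\mathbb{Q}=0$.\\
(b) If $d\ge2$ and $\varphi(X)>\frac{d^2}{2}\binom{m+l}{d}$, then $H_m(F_G(X;a))=0$.
\end{theo}
Proof. Let $Y$ be a finite set in general position whose size exceeds the stated bound, and let $\mu$ be its counting measure.
A span of $d$ elements contains at most $d$ points of $Y$. So (a) follows from Theorem 2(a).

For (b) put $M=m+l$. By Lemma 3(a) it is enough to show $H_k(K(a)^Y_\tau)=0$ for each face $\tau$ disjoint from $Y$, where
$k=m-|\tau|\ge0$. The sequence $(\tau,a)$ has length $i=M-k$. We use Lemma 2 on the set $Y$. A span of $j$ elements of a face
$\sigma\subset Y$ and $d-j$ entries of $(\tau,a)$ contains at most $d-j$ further points of $Y$. By (3) and Vandermonde's identity,
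\begin{align*}
\sum_{y\in Y}\kappa(\sigma,y)&\le\sum_j\binom{i}{d-j}\binom{k}{j}(d-j)(j+1)=i\binom{M-1}{d-1}+ik\binom{M-2}{d-2}\\
&=d\binom{M}{d}\,\frac{i(M-1+k)+(d-2)ik}{M(M-1)}\: .
\end{align*}
Since $i(M-1+k)=M(M-1)-k(k-1)$ and $ik\le M(M-1)/2$, the last fraction is at most $d/2$. \hfill$\Box$\\

{\bfseries Examples}
\begin{enumerate}
\item \emph{Theorem 3(a) is sharp for all $m,l,d$ with $m+l>d$.} Take $v_1,\ldots,v_{m+l}$ in general position in $\mathbb{R}^{d+1}$.
In each of the $\binom{m+l}{d}$ hyperplanes which they span choose $d$ vectors, one at a time, avoiding the other hyperplanes and
all spans of at most $d$ vectors chosen before. This is possible because the hyperplane being filled contains fewer than $d$
earlier choices. The chosen vectors are in general position. Let $X$ consist of them, the $v_i$ and the $2v_i$, and let
$a=(v_{m+1},\ldots,v_{m+l})$. Then $\varphi(X)=d\binom{m+l}{d}$. No element is free for $(v_1,\ldots,v_m,a)$, so the word
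$(v_1,\ldots,v_m)$ occurs in no boundary. But it occurs in the cycle $\prod_{i\le m}((v_i)-(2v_i))$.
The same argument gives $H_m(K(a))\otimes\mathbb{Q}\ne0$. This refines an example of Kim and Kim [10], who put one point on each hyperplane.

\item \emph{Theorem 2(a) is false over $\mathbb{Z}$.} Let $\omega$ be a symplectic form on $\mathbb{F}_2^4$, and call the cosets of the
15 Lagrangian planes \emph{blocks}. There are six spreads (sets of five pairwise complementary Lagrangian planes), and each plane lies in two.
Let $Y=\mathbb{F}_2^4\times\mathbb{F}_4$. Fix a bijection of each block with $\mathbb{F}_4$, and call the graphs over it of the polynomials
of degree $\le2$ \emph{lines}. Give each spread two colours of its own, twelve in all. Each block inherits four colours. Use them to colour
its lines according to the quadratic coefficient. Two lines share at most two points, and at most one if they have the same colour.

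Add twelve elements $a=(a_1,\ldots,a_{12})$. For every line $L$ of colour $i$ form the set $L\cup\{a_j\mid j\ne i\}$. Two such sets share at
most 12 elements. Together with the 13-sets contained in none of them, they are therefore the hyperplanes of a paving matroid with $d=13$.
For $m=2$ and the counting measure on $Y$ we have $\Lambda(w)\le12\cdot4+2<64=\mu(X)$.

The complex $K(a)$ contains all pairs in $Y$, and exactly those triples which lie on no line. For a pair lying over $x,y\in\mathbb{F}_2^4$
put $g=1+\omega(x,y)$ if $x\ne y$, and $g=0$ if $x=y$. The sum of $g$ over the sides of a triple is $1\in\mathbb{F}_2$ exactly when the triple lies
over three distinct points of a block, that is, on a line. So the boundary of such a triple is a cycle of $K(a)$ which does not bound.
\end{enumerate}

Holmsen, Mart\'inez-Sandoval and Montejano [7] define $h_{d+1}(k)$ as the least $h$ such that $K(\emptyset)$ is $k$-connected for all finite
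matroids of rank $d+1$ with $\varphi\ge h$. They define $g_d(k)$ in the same way for multisets in affine space $\mathbb{R}^d$.
They prove the upper bound $d\binom{2k+2}{d}+1$, note that $g_2(2)=h_3(2)=7$, and ask for better or exact values.
For rational homology Lew's method [11] requires $\varphi>d\sum_{r=1}^d r\binom{k+1}{r}$.

\begin{coro}
For $k\ge d\ge2$ we have
\[
d\binom{k+1}{d}+1\le g_d(k)\le h_{d+1}(k)\le\frac{d^2}{2}\binom{k+1}{d}+1\: .
\]
In particular $g_2(k)=h_3(k)=k^2+k+1$. If connectivity is measured by rational homology, both functions equal $d\binom{k+1}{d}+1$.
\end{coro}
Proof. The lower bound is Example (i) with $l=0$ and $m=k+1$, projected to an affine hyperplane. For the upper bounds apply (1) and Theorem 3 with
$m\le k+1$. The complex has the same $2$-skeleton as the independence complex of a matroid of rank $\ge3$, so it is simply connected [3].
The Hurewicz theorem finishes the proof. \hfill$\Box$\\

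Through the rational form of the topological Hall theorem [8, Proposition 3.1], this also improves the Hall-type theorems of [7] and [11].
Disjoint finite sets $X_1,\ldots,X_t\subset X$ have a system of representatives in general position as soon as
$\varphi(\bigcup_{i\in I}X_i)>\max\{|I|-1,\,d\binom{|I|-1}{d}\}$ for all nonempty $I$.

\vspace{0.4cm}

\textbf{3. Vectors over finite fields}

\vspace{0.3cm}

From now on $X=V=\Fq^n$ with $n=d+1\ge3$. Two further invariants enter the main theorem.

\begin{defi}
The \emph{counting bound} $\gamma$ is the largest integer with $\binom{\gamma}{d}\le q$. Let $\rho(b)$ be the proportion of vectors which
are free for $b$. For $0<\delta<1$ let $|G|_\delta$ be the least length of a sequence $b$ with $\rho(b)<\delta$.
\end{defi}

Since $q$ hyperplanes do not cover $V$, we have $d\le\gamma<|G|$. In coding theory $|G|$ is the least length of a linear code of
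codimension $n$ and covering radius $n-1$. For fixed $n$ and general $q$ the known upper bounds exceed $\gamma$ by a factor of order
$(\log q)^{1/d}$, see [6].

\begin{theo}
Let $0<\eps,\delta<1$ and $H_m=H_m(F_G(V;a))$.
\begin{enumerate}
\item $H_m$ is finite for $m\le\gamma-l$. It is zero if $n\binom{m+l}{n-1}\le q$.
\item If $q\ge q_0(n,\delta)$, then $H_m=0$ for $m\le|G|_\delta-l-1$.
\item For all but finitely many pairs $(n,q)$, depending on $\eps$, we have $H_m=0$ for $m\le(1-\eps)\gamma-l$.
\item If $n\ge C(\eps)\log\log3q$, then $H_m=0$ for $m\le(1-\eps)|G|-l$.
\item If $q\ge q_0(n,\eps)$ is prime, then $H_m=0$ whenever $\binom{m+l}{n-1}\le(\frac32-\eps)q$.
\end{enumerate}
\end{theo}

For comparison let $l=0$ and insert $|G|>\gamma$ into Theorem 1. For $n=3$ this gives exactness up to about $\sqrt{q/2}$, while (iii) gives
about $\sqrt{2q}$. To get $H_n=0$ it needs $q\ge\binom{2n}{n-1}$, while (i) needs $q\ge n^2$.

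The coefficient of $|G|$ in (iv) is optimal, because $H_0\ne0$ for a suitable $a$ of length $|G|$. Even the range $m\le|G|-l-1$ can fail.
For $V=\mathbb{F}_2^3$ we have $|G|=4$ by [9, Lemma 2], and $K(\emptyset)$ has Euler characteristic $1-7+21-28+7<0$. As $H_1=0$ by (1), this forces $H_3\ne0$.\\

Proof of (i). By (1) we may assume $m+l\ge d$. Apply Theorem 2 to the counting measure on $V\setminus\{0\}$. A proper subspace has weight at most
$q^{n-1}-1<\mu(V)/q$. \hfill$\Box$\\

The other parts need a second moment estimate.

\begin{lemma}
Let $R$ be a set of vectors free for $b$. Let $\mathcal{W}$ be a set of $T$ subspaces of codimension two, each spanned by entries of $b$.
Let $y$ be uniformly distributed in a subspace $U$ such that $U+(W\cap W')=V$ for all $W,W'\in\mathcal{W}$. Then
$\xi=\sum_{W\in\mathcal{W}}|R\cap(W+\Fq y)|$ satisfies
\[
\E\xi=T|R|\,\frac{q-1}{q^2}\: ,\qquad \Var\xi\le\min(|R|,q^{n-1})\,\E\xi+\frac{(\E\xi)^2}{q-1}\: .
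\]
\end{lemma}
Proof. A vector $z\in R$ lies in $W+\Fq y$ exactly when $y$ is a nonzero multiple of $z$ modulo $W$. This has probability $p=(q-1)/q^2$.
Consider two such events, for $(z,W)$ and $(z',W')$ with $W\ne W'$. If $W+W'=V$, they are independent. Otherwise $W+W'$ is a hyperplane
spanned by entries of $b$, so it contains neither $z$ nor $z'$. Then $W+\Fq z$ and $W'+\Fq z'$ give distinct planes in the three-dimensional space
$V/(W\cap W')$, and $y$ must give a nonzero vector in both. The probability of this is $(q-1)/q^3=p^2q/(q-1)$.

So the pairs $W\ne W'$ contribute at most $(\E\xi)^2q/(q-1)$ to $\E\xi^2$. The pairs $W=W'$ contribute at most $\min(|R|,q^{n-1})\,\E\xi$. \hfill$\Box$\\

Random vectors are therefore very unlikely to use up the free ones.

\begin{lemma}
Fix $n$, $\delta$ and $C_0>0$, and put $s=\lceil C_0q^{1/d}\rceil$. There are a constant $\delta'>0$ and a function $\beta=\beta(q)\to0$
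with the following property for large $q$. If $b$ has length at most $s$, $\rho(b)\ge\delta$, and $y_1,\ldots,y_{2s}$ are independent and uniform in $V$,
then $\rho(b,y_1,\ldots,y_{2s})<\delta'$ with probability at most $\beta^s$.
\end{lemma}
Proof. Put $T=(3s)^{d-1}$ and $\theta=T/q$. Then $T\to\infty$, $\theta\to0$, and $s\theta\le C_1$ for a constant $C_1$. Let
$\delta'=\frac12\delta e^{-8C_1}$, so that $(1-2\theta)^{2s}\delta\ge2\delta'$ for large $q$. Write $\rho_i=\rho(b,y_1,\ldots,y_i)$.
Call step $i$ \emph{exceptional} if $\rho_{i-1}\ge\delta'$ and $\rho_i<(1-2\theta)\rho_{i-1}$.

Condition on $y_1,\ldots,y_{i-1}$. If these vectors and $b$ span a space of dimension less than $n-2$, then $\rho_i\ge1-q^{-2}$, and the step is not exceptional.
Otherwise apply Lemma 4 with $U=V$, with $R$ the set of all currently free vectors, and with $\mathcal{W}$ the set of all subspaces of codimension two
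spanned by the current entries. There are at most $T$ of these. At most $\xi$ vectors cease to be free, so always $\rho_{i-1}-\rho_i\le\theta$.
Moreover $\E\xi\le\theta|R|$. By Chebyshev's inequality the step is exceptional with conditional probability at most
\[
\beta_0=\frac{1}{T\delta'}+\frac{1}{q-1}\: .
\]
Suppose that $\rho_i<\delta'$ for a first index $i\le2s$, and that $t$ of the first $i$ steps were exceptional. Then
$\delta'>\rho_i\ge2\delta'-t\theta$, whence $t>\delta's/C_1$. The probability of so many exceptional steps is at most
$2^{2s}\beta_0^{\delta's/C_1}$. Take $\beta=4\beta_0^{\delta'/C_1}$. \hfill$\Box$\\

Proof of (ii). Take $C_0=d\,\delta^{-1/d}$ in Lemma 5, so that $\binom sd\ge(s/d)^d\ge q/\delta$. For large $q$ we can choose $s$ vectors on the moment curve
$(1,t,\ldots,t^d)$. They span $\binom sd$ distinct hyperplanes. The events that a random vector lies on these are pairwise independent of probability $1/q$.
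By Chebyshev's inequality a proportion at most $(q-1)/\binom sd<\delta$ lies on none. Thus $m+l<|G|_\delta\le s$.

We apply Lemma 3(b) to $K=K(a)$ and $Y=\{y_1,\ldots,y_N\}$. Here the $y_i$ are independent and uniform in $V$, and $N=Ls$, where the integer $L\ge3$ is a constant with
\[
(eL)^3(1-\delta')^{L-2}<1/2\: .
\]
Fix a face $\sigma$ with $m$ elements. Suppose that for every set $I$ of $2s$ indices some $y_j$ is free for $(\sigma,a,(y_i)_{i\in I})$.
For $\tau\subset\sigma\setminus Y$ consider the general position relation $G'(x;z)=G(x;z,\tau,a)$ on $Y$. It has $|G'|>2s\ge2m$.
Theorem 1 and the summand $\alpha=\emptyset$ of Lemma 1 give $H_j(K^Y_\tau)=0$ for $j\le m$. So $\sigma$ is good.

Since $\rho(\sigma,a)\ge\delta$, Lemma 5 now shows that $\sigma$ is bad with probability at most
\[
\binom{N}{2s}\left(\beta^s+(1-\delta')^{(L-2)s}\right) .
\]
Furthermore $\binom{N}{2s}\binom{N+m}{m}\le(eL/2)^{2s}(e(L+1))^s\le(eL)^{3s}$. So the hypothesis of Lemma 3(b) holds as soon as
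$q$ is so large that $(eL)^3\beta<1/2$. \hfill$\Box$\\

Proof of (iii). By (1) we may assume $m+l\ge d$. Then $\binom{m+l}{d}\le(1-\eps)^d\binom{\gamma}{d}\le(1-\eps)^dq$.
For all but finitely many $n$ we have $n(1-\eps)^d\le1$, and (i) applies for every $q$. In any case a sequence of length $m+l$ has
$\rho\ge1-(1-\eps)^d\ge\eps$, so that $m+l<|G|_\eps$. Hence (ii) applies to each remaining $n$, with finitely many $q$ excepted. \hfill$\Box$\\

For (iv) we show that the counting bound is asymptotically the true value of $|G|$ in the range considered.

\begin{lemma}
For $0<\eps<1$ there is a $C$ such that $|G|\le(1+3\eps)\gamma$ whenever $n\ge C\log\log3q$.
\end{lemma}
Proof. By the choice of $C$ we may assume that $n$ is large in terms of $\eps$ and that $\log q\le(1+\eps)^{n/2}$. Put
\[
k=\lceil(1+\eps)(\gamma+1)\rceil\le3\gamma\: ,\qquad s=\lceil\eps\gamma\rceil\: ,\qquad
r=\begin{cases}1&\text{if }\gamma\ge e^{\sqrt n},\\ \lfloor n^{1/3}\rfloor&\text{otherwise.}\end{cases}
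\]
We construct a sequence of length at most $k+9r+s\le(1+3\eps)\gamma$ for which no vector is free.

Let $V'$ have dimension $n'=n-9(r-1)$. If $k\le q$, let $b$ consist of $k$ vectors on the moment curve of $V'$.
The number of subspaces of codimension two spanned by its entries is
\[
\binom{k}{n'-2}\ge k^{8-9r}\binom kd\ge k^{8-9r}(1+\eps)^dq\: .
\]
If $k>q$, then $\binom\gamma d<3\gamma$, which forces $\gamma\le n$ and $q<3n$. In this case let $b$ be a basis of $V'$. It gives
$\binom{n'}{2}\ge q^2/36$ such subspaces. In both cases let $\mathcal{W}$ consist of all these subspaces, or of $q^2$ of them if there are more, and put $T=|\mathcal{W}|$.

Nine random vectors fail to span a given quotient $V'/(W\cap W')$ with probability at most $q^4q^{-9}$, and there are at most $q^4$ pairs $W,W'$.
So $V'$ has a subspace $U$ of dimension 9 as required in Lemma 4. Take for $R$ a single vector free for $b$ in $V'$. Then
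$T/2q\le\E\xi\le q-1$ and $\Var\xi\le2\,\E\xi$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Pr(\xi=0)\le\frac{\Var\xi}{\Var\xi+(\E\xi)^2}\le\left(1+\frac{T}{4q}\right)^{-1} .
\end{equation}

Write $V'=V_0\oplus U$ and identify $V$ with $V_0\oplus U^r$. Let $\pi_j:V\to V'$ be the projection which keeps $V_0$ and the $j$-th copy of $U$.
Our sequence consists of the images of the entries of $b$ under $(v,u)\mapsto(v,u,\ldots,u)$, of a basis of each copy of $U$, and of
$s$ independent uniform vectors $y_i\in U^r$.

The kernel of $\pi_j$ is spanned by $n-n'$ entries of the sequence. So if $z\in V$ is free, then no $\pi_j(z)$ lies in the span of $n'-1$ projected entries.
In particular each $\pi_j(z)$ is free for $b$, and $\xi=0$ for $R=\{\pi_j(z)\}$ and $y=\pi_j(y_i)$, for all $i$ and $j$.
The $rs$ vectors $\pi_j(y_i)$ are independent and uniform in $U$. By (4) the expected number of free vectors is less than $1$, provided that
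\begin{equation}
rs\log\left(1+\frac{T}{4q}\right)>n\log q\: .
\end{equation}

To check (5), let $c$ denote positive constants depending only on $\eps$, and note that $q<\binom{\gamma+1}{d}$.
If $\gamma\ge e^{\sqrt n}$, then $T/q\ge\min(q,(1+\eps)^d/3\gamma)$, so the left side is at least $c\min(\gamma,(1+\eps)^d)$.
The right side is at most $n(1+\eps)^{n/2}$, and also at most $n^2\log(\gamma+1)\le\log^5(\gamma+1)$. So (5) holds for large $n$.

If $\gamma<e^{\sqrt n}$, then $k^{9r}=e^{o(n)}$ and $T/q\ge\min(q/36,(1+\eps)^{n/2})$. The left side is at least $c\,r\gamma\min(\log q,n)$.
Since $\gamma+1\ge\max(\log q,n)$, this is at least $c\,rn\log q$. Again (5) holds for large $n$. \hfill$\Box$\\

Proof of (iv). Use (iii) and Lemma 6 with $\eps/4$ in place of $\eps$, and take $C$ so large that the exceptional pairs of (iii) are excluded. \hfill$\Box$\\

For (v) we need a qualitative dual form of the stability theorem of Sz\H{o}nyi and Weiner [16]. For completeness we prove it, by Blokhuis' method of lacunary polynomials [4].

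\begin{lemma}
Let $q$ be a prime, large in terms of $\eps$, and let $k=\lfloor\eps q/10\rfloor$. Take $T\le(\frac32-\eps)q$ lines in $\mathbb{P}^2(\Fq)$ such that
every point lies on fewer than $q/2$ of them. Then more than $k^2/2$ points lie on none.
\end{lemma}
Proof. Suppose not. Counting incidences, at least $2q^2-k^2-T(q+1)\ge q^2/2$ points lie on exactly one of the lines.
Some line carries at least $q/3$ such points. Make it the line at infinity, and make one of these points the direction of the $x$-axis.
The other lines are then given by $x+\alpha_iy+\beta_i=0$, and the $\alpha_i$ omit at least $q/3-1>k$ values.

There is a polynomial $g\ne0$ of degree at most $k$ which vanishes at the uncovered points. So $h=g\prod_i(x+\alpha_iy+\beta_i)$ vanishes on $\Fq^2$.
Division gives $h=(x^q-x)h_1+(y^q-y)h_2$ with $\deg h_1,\deg h_2\le\deg h-q$. Taking the homogeneous part of top degree and putting $y=1$ we get
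\[
f(x):=g_0(x)\prod_{i=1}^{T-1}(x+\alpha_i)=x^qA(x)+B(x)\: .
\]
Here $g_0\ne0$ has degree at most $k$, and $A,B$ have degree at most $t=T+k-q$. Note that $t<q$ and $3t+2<T$. In particular $A\ne0$.

On $\Fq$ the function $f$ is not identically zero and agrees with $xA+B$. So the $\alpha_i$ take at most $t+1$ values.
Hence $f'A-fA'=B'A-BA'$ has at least $T-t-2>2t$ zeros, counted with multiplicity, and must vanish. As $t$ is less than the characteristic, $B=cA$
for a constant $c$. Thus $f=(x+c)^qA$, and at least $q-k$ of the lines are parallel. This contradicts the hypothesis. \hfill$\Box$\\

Proof of (v). Let $b$ have length $m+l$. If its span has dimension less than $d$, then $\rho(b)\ge1/2$. Otherwise the vectors which are not free
form a union of at most $(\frac32-\eps)q$ hyperplanes. Those through a given $z\ne0$ are spanned by $z$ and $d-1$ entries of $b$, so there are at most
$\binom{m+l}{d-1}=o(q)$ of them. All but a proportion $O(q^{-2})$ of the projective planes in $\mathbb{P}(V)$ lie in none of the hyperplanes,
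and Lemma 7 applies in each such plane. Averaging gives $\rho(b)\ge\eps^2/300$ for large $q$. Now use (ii) with $\delta=\eps^2/300$. \hfill$\Box$\\

Three statements suggested by these results remain unproved.\\
(i) The range $m\le(1-\eps)|G|-l$ for fixed $n$ and large $q$. Theorem 4(ii) would give it if $|G|\le(1+\eps)|G|_\delta$ for some fixed $\delta$.
That inequality would also remove the logarithmic factor from the bounds in [6].\\
(ii) The vanishing of the finite groups in Theorem 4(i) for all $n$ and $q$. By (v) it holds for fixed $n$ and all large primes.
Example (ii) shows that the hypothesis of Theorem 2(a) alone does not suffice.\\
(iii) Theorem 3(a) with integer coefficients for $d\ge3$.

\vspace{0.4cm}

{\bfseries References\\}

[1] Aharoni, Ron; Berger, Eli
\textsl{The intersection of a matroid and a simplicial complex.}
Trans. Amer. Math. Soc. 358 (2006), no. 11, 4895--4917.

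[2] Aharoni, Ron; Berger, Eli; Meshulam, Roy
\textsl{Eigenvalues and homology of flag complexes and vector representations of graphs.}
Geom. Funct. Anal. 15 (2005), no. 3, 555--566.

[3] Bj\"orner, Anders
\textsl{The homology and shellability of matroids and geometric lattices.}
Matroid applications, 226--283, Cambridge Univ. Press, Cambridge, 1992.

[4] Blokhuis, Aart
\textsl{On the size of a blocking set in $PG(2,p)$.}
Combinatorica 14 (1994), 111--114.

[5] Chach\'olski, Wojtek; Levi, Ran; Meshulam, Roy
\textsl{On the topology of complexes of injective words.}
arXiv:1908.03394.

[6] Davydov, Alexander A.; Marcugini, Stefano; Pambianco, Fernanda
\textsl{Further results on covering codes with radius $R$ and codimension $tR+1$.}
arXiv:2310.02715.

[7] Holmsen, Andreas F.; Mart\'inez-Sandoval, Leonardo; Montejano, Luis
\textsl{A geometric Hall-type theorem.}
Proc. Amer. Math. Soc. 144 (2016), 503--511; arXiv:1412.6639.

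[8] Kalai, Gil; Meshulam, Roy
\textsl{A topological colorful Helly theorem.}
Adv. Math. 191 (2005), 305--311.

[9] Kerz, Moritz C.
\textsl{The complex of words and Nakaoka stability.}
arXiv:math/0410261.

[10] Kim, Jinha; Kim, Minki
\textsl{Domination numbers and noncover complexes of hypergraphs.}
arXiv:2101.01850.

[11] Lew, Alan
\textsl{Spectral gaps of simplicial complexes without large missing faces.}
arXiv:1706.00358.

[12] Lew, Alan
\textsl{Spectral gaps, missing faces and minimal degrees.}
arXiv:1807.01551.

[13] Meshulam, Roy
\textsl{Domination numbers and homology.}
J. Combin. Theory Ser. A 102 (2003), 321--330.

[14] Meshulam, Roy; Wallach, Nathan
\textsl{Homological connectivity of random $k$-dimensional complexes.}
Random Structures Algorithms 34 (2009), 408--417.

[15] Mirzaii, Behrooz
\textsl{A Bloch--Wigner exact sequence over local rings.}
arXiv:1603.03649.

[16] Sz\H{o}nyi, Tam\'as; Weiner, Zsuzsa
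\textsl{A stability theorem for lines in Galois planes of prime order.}
Des. Codes Cryptogr. (2012), 103--108.

\end{document}
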